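\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-1}
\usepackage{bm}
\usepackage{hyperref}

\newcommand{\mm}[1]{\mathbf{#1}}
\newcommand{\MM}{\bm{\mathcal{M}}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Gt}{\tilde{\Gamma}}
\newcommand{\nmin}{n_{\min}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Reaching the multi-mode cooling limit of a Bose-Einstein condensate with all-pass feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far feedback can cool the collective excitations of a continuously imaged Bose-Einstein condensate, and how simple that feedback can be. In the linear-quadratic-Gaussian model of Mehdi \emph{et al.}, cold damping leaves mode $j$ above the efficiency-limited occupation $\nmin$ by an amount of order $\Gt_j^{2/3}$, where $\Gt_j$ is the ratio of measurement rate to mode frequency. That result neglects the couplings between modes. We show that one first-order all-pass filter per mode lowers the excess to $\Gt_j/2$, up to second-order corrections, and that no causal feedback potential improves on this coefficient. The bounds have explicit constants and hold for any number of modes, any spectrum and any measurement-induced couplings. We then dispense with the mode functions by applying one passive filter to every image pixel, and solve the first-order case exactly. If the mode frequencies are known only to lie in a band of ratio $R$, the best occupation that such a filter can guarantee under weak measurement at efficiency $\eta$ is $[\eta^{-1/2}\coth(\pi^2/\ln R)-1]/2$. This is $0.014$ phonons over two decades for perfect detection.
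\end{abstract}

\maketitle

\section{Introduction}

Continuous measurement and feedback have brought single modes of membranes and levitated particles to their motional ground state~\cite{Rossi,Magrini}. A Bose-Einstein condensate (BEC) is a harder target. Imaging its density disturbs many collective modes at once, their frequencies can be degenerate or closely spaced, and the noises driving them are correlated.

Feedback cooling of condensates has been studied with semiclassical and full-field simulations~\cite{Szigeti,Hush,Hurst,Yamaguchi} and with Gaussian models of the Bogoliubov modes~\cite{Wade}. The closest work is that of Mehdi, Goh, Blacker, Hope and Szigeti~\cite{Mehdi}, who developed a linear-quadratic-Gaussian (LQG) theory with a controller that avoids real-time estimation of the quantum state. They project each image onto the collective modes, low-pass filter each projection, and feed back its derivative. After optimizing this `cold damping' control, they obtain the steady-state occupation
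\begin{equation}
\bar n_j\approx\nmin+\frac{3\Gt_j^{2/3}}{8\eta^{5/6}},\qquad
\nmin=\frac{\eta^{-1/2}-1}{2}.
\label{eq:source}
\end{equation}
Here $\eta$ is the detection efficiency and $\Gt_j=\Gamma_j/\omega_j$ is the measurement rate in units of the mode frequency. Since $\Gamma_j$ also sets the cooling rate, the second term is the price of cooling quickly. Equation~\eqref{eq:source} assumes weak measurement and neglects the measurement-induced couplings between modes; the latter approximation was tested numerically for ten modes.

More is known for a single oscillator. LQG control gives the optimum~\cite{Doherty,Isaksen}, with an excess linear in the measurement rate, and Danilishin \emph{et al.} showed that optimal feedback combines proportional and derivative terms in a first-order filter~\cite{Danilishin}. Band-limited derivative feedback has also been analyzed in detail~\cite{Genes,Vujnovic}. These results do not carry over mode by mode, because cross-couplings can strongly inhibit the cooling of nearly degenerate modes~\cite{Sommer}. To our knowledge, no controller that ignores the couplings has been shown to reach the optimum of the coupled system. Nor is it known how much cooling must be given up when the modes themselves are unknown.

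In this work, we address both questions within the model of Ref.~\cite{Mehdi}, keeping all couplings. We find the lowest occupation that any causal feedback can maintain, and prove that independent all-pass filters reach it up to terms of second order in the measurement strength. This raises the exponent in Eq.~\eqref{eq:source} from $2/3$ to its best possible value of one, with the best possible coefficient, using the same measurement, actuation and number of filters. We then consider feedback that treats every pixel alike and needs no mode functions. We derive its steady state and the sharp limit that causality places on its cooling bandwidth. All results are analytical.

\section{Background theory: LQG model of a monitored BEC}

\subsection{Collective modes under continuous measurement}

We retain an arbitrary finite number $M$ of Bogoliubov modes, with frequencies $\omega_j>0$ and quadratures obeying $[\hat X_j,\hat Y_l]=i\delta_{jl}$. The density fluctuation is $\sum_jm_j(\mm x)\hat X_j$ with $m_j=2\phi_0f_j^-$. Here $\phi_0$ is the condensate wavefunction, and the real Bogoliubov functions satisfy $2\int d^2\mm x\,f_j^-f_l^+=\delta_{jl}$. The potential $U=-\hbar\sum_ju_j(t)f_j^+/\phi_0$ gives the Hamiltonian
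\begin{equation}
\hat H=\hbar\sum_j\Big[\frac{\omega_j}{2}\big(\hat X_j^2+\hat Y_j^2\big)-u_j(t)\hat X_j\Big].
\end{equation}
Imaging at constant strength $\alpha$ and efficiency $\eta\in(0,1]$ produces a current $\dot y(\mm x,t)$, with projections $\dot y_j=\int d^2\mm x\,m_j\dot y$. The measurement couples the modes through
\begin{equation}
\mathcal M_{jl}=\int d^2\mm x\;m_j(\mm x)m_l(\mm x).
\end{equation}
This matrix is positive definite because the $m_j$ are linearly independent. We assume nothing else about it. The measurement rate of mode $j$ is $\Gamma_j=\alpha\mathcal M_{jj}$.

For a Gaussian initial state, the equations for the conditional means and covariances in Ref.~\cite{Mehdi} are the Kalman-Bucy filter of the classical system
\begin{subequations}
\label{eq:model}
\begin{align}
\dot{\mm X}&=\mm W\mm Y,\\
\dot{\mm Y}&=-\mm W\mm X+\mm u+\sqrt\alpha\,\bm\xi_{\rm b},\\
\dot{\mm y}&=2\sqrt{\alpha\eta}\,\MM\mm X+\bm\xi_{\rm m},
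\end{align}
\end{subequations}
where $\mm W=\operatorname{diag}(\omega_j)$. The backaction $\bm\xi_{\rm b}$ and the shot noise $\bm\xi_{\rm m}$ are independent Gaussian white noises, each with covariance $\MM\,\delta(t-t')$. The quantum and classical systems therefore have the same symmetrized moments under any causal feedback~\cite{Doherty,WM}. In particular, the unconditional occupation obeys $2\bar n_j+1=\EE[X_j^2+Y_j^2]$.

\subsection{The multi-mode measurement strength}

We generalize $\Gt_j$ to the positive-definite matrix
\begin{equation}
\mm E=2\sqrt\eta\,\alpha\,\mm W^{-1/2}\MM\mm W^{-1/2},
\end{equation}
and write its diagonal elements and largest eigenvalue as
\begin{equation}
\epsilon_j=E_{jj}=2\sqrt\eta\,\Gt_j,\qquad
\epsilon=\|\mm E\|\equiv2\sqrt\eta\,\Gt .
\end{equation}
For decoupled modes, $\Gt=\max_j\Gt_j$.

In a repulsive condensate, $\Gt$ stays bounded as modes are added. The Bogoliubov-de Gennes equations give $(\mathcal L_{\rm GP}+2g_{\rm 2D}\phi_0^2)f_l^-=\hbar\omega_lf_l^+$, where $g_{\rm 2D}$ is the interaction strength and $\mathcal L_{\rm GP}$ is the Gross-Pitaevskii operator. Multiplying by $2f_j^-$ and integrating yields
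\begin{equation}
g_{\rm 2D}\mathcal M_{jl}=\hbar\omega_j\delta_{jl}-2\int d^2\mm x\;f_j^-\mathcal L_{\rm GP}f_l^- .
\end{equation}
The operator $\mathcal L_{\rm GP}$ is non-negative, since its zero mode $\phi_0$ has no nodes. Hence $g_{\rm 2D}\MM\le\hbar\mm W$ as matrices, and
\begin{equation}
\Gt\le\hbar\alpha/g_{\rm 2D}
\label{eq:gbound}
\end{equation}
for every trap and every $M$.

\subsection{Unconditional dynamics under linear feedback}

The controllers that we propose have the form
\begin{equation}
u_j=-\sqrt\alpha\,k_j(\partial_t)\,\dot y_j,
\label{eq:law}
\end{equation}
where each $k_j(s)$ is a real rational function bounded in $\re s\ge0$. With $\mm k=\operatorname{diag}(k_j)$, Eq.~\eqref{eq:model} gives $\mm X=\sqrt\alpha\,\mm W^{-1/2}\mm G\mm W^{-1/2}(\bm\xi_{\rm b}-\mm k\bm\xi_{\rm m})$ in the Laplace domain, where
\begin{equation}
\mm G=(\mm D+\mm k\mm E)^{-1},\qquad\mm D=\mm 1+s^2\mm W^{-2}.
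\end{equation}
The characteristic polynomial of the loop is proportional to $\det(\mm D+\mm k\mm E)$ times the filter denominators. The loop is thus stable if this determinant has no zero in $\re s\ge0$. In that case, integrating the spectra of $X_j$ and $Y_j=\dot X_j/\omega_j$ gives the steady state
\begin{align}
\mathcal A_j&\equiv\sqrt\eta\,(2\bar n_j+1)\notag\\
&=\int_0^\infty\frac{dv}{2\pi}(1+v^2)\big[\mm G(\mm E+\mm k\mm E\mm k^\dagger)\mm G^\dagger\big]_{jj},
\label{eq:A}
\end{align}
with the matrices evaluated at $s=iv\omega_j$. The excess occupation is $\bar n_j-\nmin=(\mathcal A_j-1)/(2\sqrt\eta)$.

For a non-degenerate mode, the zero near $s=i\omega_j$ obeys $1+s^2/\omega_j^2+k_j\epsilon_j=0$ to first order in $\alpha$. To this order the mode's energy relaxes at the rate
\begin{equation}
\gamma_j=2\sqrt\eta\,\Gamma_j\im k_j(i\omega_j).
\label{eq:rate}
\end{equation}

\section{The cooling limit for arbitrary feedback}

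We first establish a benchmark by letting $\mm u$ be any causal functional of the record, including nonlinear and time-dependent ones. A potential acts only on $Y_j$, so $d\EE[X_j^2]/dt=2\omega_j\EE[X_jY_j]$ for every control. Writing $\langle\cdot\rangle$ and $\operatorname{Var}_c$ for the conditional mean and variance, we obtain
\begin{align}
2\bar n_j+1={}&\operatorname{Var}_c(X_j+Y_j)+\EE\big[\langle X_j+Y_j\rangle^2\big]\notag\\
&-\omega_j^{-1}\,d\EE[X_j^2]/dt .
\label{eq:virial}
\end{align}
The first term is independent of the control and tends to a constant, which we call $2\bar n_j^{\rm opt}+1$. The second is non-negative. The third has zero long-time average if $\bar n_j(t)$ is bounded. No control that keeps $\bar n_j(t)$ bounded can therefore hold its long-time average below $\bar n_j^{\rm opt}$.

A controller with access to the full conditional state attains this value for all modes at once. Let $\mm V$ be the conditional covariance and $\bm\xi=\dot{\mm y}-2\sqrt{\alpha\eta}\MM\langle\mm X\rangle$ the innovation. The innovation drives $\langle\mm X\rangle$ and $\langle\mm Y\rangle$ with gains $2\sqrt{\alpha\eta}\mm V_{XX}$ and $2\sqrt{\alpha\eta}\mm V_{YX}$. The choice
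\begin{equation}
\mm u=-2\mm W\langle\mm Y\rangle-2\sqrt{\alpha\eta}\,(\mm V_{XX}+\mm V_{YX})\bm\xi
\end{equation}
gives $d\langle\mm X+\mm Y\rangle/dt=-\mm W\langle\mm X+\mm Y\rangle$. The drift of $\langle\mm X\rangle$ then tends to $-\mm W\langle\mm X\rangle$, so a steady state exists, and in it the last two terms of Eq.~\eqref{eq:virial} vanish. This argument is a multi-mode counterpart of that in Ref.~\cite{Danilishin}.

Appendix~\ref{app:riccati} solves the coupled Riccati equation for $\mm V$ in terms of the principal square root
\begin{equation}
\mm P+i\mm Q=\big(\mm W^2+i\mm W\mm E\mm W\big)^{1/2},
\label{eq:root}
\end{equation}
where $\mm P$ and $\mm Q$ are real and symmetric. Setting $\mm F=\mm W+\mm Q-\mm P$, we find
\begin{equation}
\bar n_j^{\rm opt}-\nmin=\frac{[2\mm Q+\mm F\mm P^{-1}\mm F]_{jj}}{4\sqrt\eta\,\omega_j}
\ge\frac{\Gt_j}{2(1+\epsilon^2)} .
\label{eq:opt}
\end{equation}
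Both relations hold at every measurement strength.

\section{Steady-state cooling with all-pass feedback: Analytical theory}

\subsection{The multi-mode all-pass control}

Like Ref.~\cite{Mehdi}, we pass each projected current through an RC filter. We set its bandwidth equal to the mode frequency and feed back the filtered current together with its derivative:
\begin{equation}
\dot I_j=\omega_j(\dot y_j-I_j),\qquad
u_j=\sqrt\alpha\,\big(I_j-\dot I_j/\omega_j\big).
\label{eq:control}
\end{equation}
This is Eq.~\eqref{eq:law} with the all-pass filter
\begin{equation}
k_j(s)=\frac{s-\omega_j}{s+\omega_j},
\end{equation}
which satisfies $k_j(i\omega_j)=i$. The channels are independent, and their gains involve neither $\MM$ nor $\eta$. The first-order form is suggested by the single-mode optimum~\cite{Danilishin}. Our task is to show that it remains stable and near-optimal when the modes are coupled.

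\subsection{Stability}

The matrix $\mm L=\mm k\mm D^{-1}$ is diagonal, with entries $L_l=L(s/\omega_l)$ given by
\begin{equation}
L(\sigma)=\frac{\sigma-1}{(\sigma+1)(\sigma^2+1)}
=\frac{\sigma}{\sigma^2+1}+\frac{\sigma}{\sigma+1}-1 .
\end{equation}
The last two fractions have non-negative real parts for $\re\sigma\ge0$. Hence
\begin{equation}
\re L(\sigma)\ge-1\qquad(\re\sigma\ge0,\ \sigma\ne\pm i),
\label{eq:PR}
\end{equation}
which permits an argument of the circle-criterion type~\cite{Zames}.

Suppose that $(\mm D+\mm k\mm E)\mm a=0$ for some $\re s\ge0$, and put $\mm b=\mm E\mm a$. If $D_{ll}\ne0$, then $a_l=-L_lb_l$. If $D_{ll}=0$, then $k_l=\pm i$ and so $b_l=0$. It follows that
\begin{equation}
\mm a^\dagger\mm E\mm a=\re\mm b^\dagger\mm a\le|\mm b|^2\le\epsilon\,\mm a^\dagger\mm E\mm a .
\end{equation}
For $\epsilon<1$ this forces $\mm a=0$. The loop is therefore stable whenever $\epsilon<1$, whatever the spectrum and couplings.

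\subsection{Steady-state phonon occupation}

To evaluate Eq.~\eqref{eq:A}, we use two identities that hold on the imaginary axis:
\begin{subequations}
\label{eq:identities}
\begin{align}
\mm E+\mm k\mm E\mm k^\dagger&=(\mm k-i)\mm E(\mm k-i)^\dagger-i(\mm k\mm E-\mm E\mm k^\dagger),\\
\mm G^\dagger-\mm G&=\mm G(\mm k\mm E-\mm E\mm k^\dagger)\mm G^\dagger .
\label{eq:resolvent}
\end{align}
\end{subequations}
With $\mm g$ the $j$th row of $\mm G$, they give $\mathcal A_j=\mathcal A_j^{(0)}+\mathcal A_j^{(1)}$, where
\begin{subequations}
\label{eq:split}
\begin{align}
\mathcal A_j^{(0)}&=-\int_0^\infty\frac{dv}{\pi}(1+v^2)\im G_{jj},\\
\mathcal A_j^{(1)}&=\int_0^\infty\frac{dv}{2\pi}(1+v^2)\big|\mm g(\mm k-i)\mm E^{1/2}\big|^2 .
\end{align}
\end{subequations}
The first term has the form of a zero-temperature fluctuation-dissipation relation. It can be evaluated on the real $s$ axis, far from every resonance. The second is the penalty for departures of the filters from the value $i$. It is small because each factor $k_l-i$ vanishes at the resonance of its own mode.

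Neither observation requires the resonances to be separated. Appendix~\ref{app:integrals} turns them into the bounds
\begin{subequations}
\label{eq:Abounds}
\begin{align}
\mathcal A_j^{(0)}&\le1+\Big(\frac12-\frac1\pi\Big)\frac{\epsilon_j}{1-\epsilon},\label{eq:A0}\\
\mathcal A_j^{(1)}&\le\frac{\epsilon_j}{\pi}+\frac{4(\sqrt2-1)}{\pi}\frac{\epsilon\epsilon_j}{1-\epsilon}+\frac{\epsilon^2}{1-\epsilon}.\label{eq:A1}
\end{align}
\end{subequations}
Since $\epsilon_j\le\epsilon$ and $\frac32+(4\sqrt2-5)/\pi<\frac74$, their sum is at most $1+\epsilon_j/2+7\epsilon^2/[4(1-\epsilon)]$. Combining this with Eq.~\eqref{eq:opt}, we find that for $\epsilon=2\sqrt\eta\,\Gt<1$ every mode satisfies
\begin{equation}
\frac{\Gt_j}{2(1+\epsilon^2)}\le\bar n_j-\nmin\le\frac{\Gt_j}{2}+\frac{7\epsilon\,\Gt}{4(1-\epsilon)} .
\label{eq:main}
\end{equation}

Equation~\eqref{eq:main} is our main result. Its lower bound applies to every causal feedback, so real-time estimation of the full quantum state can improve on Eq.~\eqref{eq:control} by at most $\mathcal O(\Gt^2)$ phonons per mode. The constants do not depend on the number of modes, their spacings or the off-diagonal couplings. By Eq.~\eqref{eq:gbound}, both bounds remain valid with $\Gt$ replaced by $\hbar\alpha/g_{\rm 2D}$, as long as the resulting $\epsilon$ is below one.

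\section{Cooling without mode functions}

Equation~\eqref{eq:control} still requires each image to be decomposed into Bogoliubov modes, which Ref.~\cite{Mehdi} identifies as a possible source of delay. We can avoid this step by filtering each pixel separately:
\begin{equation}
U(\mm x,t)=\hbar\sqrt\alpha\,k(\partial_t)\,\dot y(\mm x,t).
\label{eq:local}
\end{equation}
The feedback Hamiltonian is $\sum_j\hat X_j\int d^2\mm x\,m_jU$, so this realizes Eq.~\eqref{eq:law} with $k_j=k$ for all modes. Local feedback with a low-pass filter was introduced for condensates in Ref.~\cite{Hurst} and developed in Ref.~\cite{Yamaguchi}.

\subsection{Local feedback as a reservoir}

By Eq.~\eqref{eq:rate}, a filter with $\im k(i\omega)<0$ amplifies any weakly measured mode at $\omega$. We therefore consider \emph{passive} filters, for which $\im k(i\omega)>0$ at every $\omega>0$. We define
\begin{equation}
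\Theta(\omega)=\frac{1+|k(i\omega)|^2}{2\im k(i\omega)}\ge1,
\end{equation}
with equality only when $k(i\omega)=i$. A passive filter is called \emph{admissible} if $\Theta=\mathcal O(\omega+\omega^{-1})$.

By the maximum principle, a passive filter has $\im k>0$ throughout $\re s\ge0$, $\im s>0$. The Cauchy-Riemann equations then show that $k$ is non-decreasing on the positive real axis, from $k_0\equiv k(0)$ to $k_\infty\equiv k(\infty)$. For $\mm a\ne0$ and $\re s\ge0$, the number $\mm a^\dagger(\mm D+k\mm E)\mm a$ thus has nonzero imaginary part if $s$ is not real. For real $s$ it is at least $\mm a^\dagger(\mm 1+k_0\mm E)\mm a$. The loop is consequently stable whenever $\mm 1+k_0\mm E>0$. This is the DC-gain condition familiar from negative-imaginary systems~\cite{Lanzon}.

For a common filter, Eq.~\eqref{eq:resolvent} gives $-\im G_{jj}=[\mm G\mm E\mm G^\dagger]_{jj}\im k$. Equation~\eqref{eq:A} becomes
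\begin{equation}
\mathcal A_j=\int_0^\infty dv\,\rho_j(v)\Phi(v),\quad
\Phi=\frac{v+v^{-1}}{2}\,\Theta(v\omega_j),
\label{eq:bath}
\end{equation}
where $\rho_j(v)=-(2v/\pi)\im G_{jj}(iv\omega_j)\ge0$. The loop acts as a reservoir with occupation
\begin{equation}
n_{\rm fb}(\omega)=\tfrac12\big[\eta^{-1/2}\Theta(\omega)-1\big],
\end{equation}
a picture known from single-mode cold damping~\cite{Courty}.

The couplings enter only through $\rho_j$, and three of its moments can be found exactly. For real $\sigma\ge0$, the Kramers-Kronig relation reads $G_{jj}(\sigma\omega_j)=\int_0^\infty dv\,\rho_j/(\sigma^2+v^2)$. We compare this with $\mm G(0)$ and with the expansion $G_{jj}=\sigma^{-2}-(1+k_\infty\epsilon_j)\sigma^{-4}+\mathcal O(\sigma^{-5})$. Monotone convergence gives
\begin{gather}
\int dv\,\rho_j=1,\qquad\int dv\,v^2\rho_j=1+k_\infty\epsilon_j,\notag\\
\int dv\,v^{-2}\rho_j=\big[(\mm 1+k_0\mm E)^{-1}\big]_{jj}\equiv\chi_j .
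\label{eq:moments}
\end{gather}

For an admissible filter, $\Phi$ is smooth and $\mathcal O(v^2+v^{-2})$. Setting $c_1=\Phi'(1)/2$, there is then a finite $c_2$ such that
\begin{equation}
|\Phi(v)-\Phi(1)-c_1(v^2-1)|\le c_2(v-v^{-1})^2
\end{equation}
for all $v>0$. If $|k_0|\epsilon\le1/2$, we have $\chi_j\le1+2|k_0|\epsilon_j$. Integrating against $\rho_j$ yields
\begin{equation}
|\bar n_j-n_{\rm fb}(\omega_j)|\le C\,\Gt_j,
\label{eq:localbound}
\end{equation}
where $C=|c_1k_\infty|+c_2(|k_\infty|+2|k_0|)$ depends only on the filter and on $\omega_j$.

For any finite list of frequencies, Appendix~\ref{app:band} constructs an admissible filter that equals $i$ at each of them. Modes at those frequencies then have $\bar n_j\le\nmin+C\Gt_j$, and all other modes remain stable. The optimal exponent thus requires no mode functions, although $C$ can be larger than $1/2$.

\subsection{Exact steady state for first-order filters}

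The general passive first-order filter is $k=(k_\infty s+k_0\Omega)/(s+\Omega)$, with $\Omega>0$ and $k_\infty>k_0$. It has
\begin{equation}
\Theta(\omega)=\frac{(1+k_\infty^2)\,\omega/\Omega+(1+k_0^2)\,\Omega/\omega}{2(k_\infty-k_0)} .
\end{equation}
Now $\Phi$ is a linear combination of $1$, $v^2$ and $v^{-2}$, so Eq.~\eqref{eq:moments} determines the occupation completely:
\begin{align}
\mathcal A_j=\frac{1}{4(k_\infty-k_0)}\Big[&(1+k_\infty^2)(2+k_\infty\epsilon_j)\frac{\omega_j}{\Omega}\notag\\
&+(1+k_0^2)(1+\chi_j)\frac{\Omega}{\omega_j}\Big].
\label{eq:exact}
\end{align}
This is exact for the coupled system whenever $\mm 1+k_0\mm E>0$.

As an example, take $k_\infty=-1/k_0=1+\epsilon$ and $\Omega=(1+\epsilon)\omega_c$ for some centre frequency $\omega_c$. This loop is stable at every measurement strength, and $\chi_j\le1+\epsilon$. Hence
\begin{equation}
\mathcal A_j\le\frac{2+\epsilon+\epsilon^2}{4}\,\frac{\omega_j}{\omega_c}+\frac{2+\epsilon}{4}\,\frac{\omega_c}{\omega_j}.
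\end{equation}
For $\eta=1$ and $\Gt=0.1$, the right-hand side is below $3$ for $\omega_c/5\le\omega_j\le5\omega_c$. One first-order filter then cools every mode in a 25-fold range of frequencies to $\bar n_j<1$, in any trap.

\subsection{The trade-off between bandwidth and occupation}

A filter equal to $i$ at all frequencies would cool every weakly measured mode to $\nmin$. This is the ideal hysteretic damper, which is not causal~\cite{Makris}. To find how closely it can be approached, we introduce
\begin{equation}
r=\frac{1+ik}{1-ik},\qquad\ell=-\ln|r|,
\label{eq:r}
\end{equation}
for which $\Theta(\omega)=\coth\ell(i\omega)$. Cooling is then an impedance-matching problem with reflection coefficient $r$, and the methods of broadband matching apply~\cite{Fano,Bernland}. Appendix~\ref{app:band} proves that every passive filter obeys
\begin{equation}
\int_0^\infty\frac{d\omega}{\omega}\,\ell(i\omega)\le\pi(\arctan k_\infty-\arctan k_0)<\pi^2 .
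\label{eq:fano}
\end{equation}
For $\eta=1$, the reservoir temperature satisfies $\ell=\hbar\omega/[2k_BT(\omega)]$, so this reads $\int_0^\infty\hbar\,d\omega/[k_BT(\omega)]<2\pi^2$.

Now suppose the frequencies of interest are known only to lie in a band $[\omega_-,\omega_+]$ of ratio $R=\omega_+/\omega_-$. By Eq.~\eqref{eq:fano}, $\ell<\pi^2/\ln R$ somewhere in the band. Conversely, Appendix~\ref{app:band} constructs admissible filters whose minimum of $\ell$ over the band is arbitrarily close to this value. Taking the infimum over admissible filters, we obtain
\begin{align}
\inf_k\max_{\omega_-\le\omega\le\omega_+}n_{\rm fb}(\omega)
&=\frac12\Big[\frac{1}{\sqrt\eta}\coth\frac{\pi^2}{\ln R}-1\Big]\notag\\
&=\nmin+\frac{\eta^{-1/2}}{e^{2\pi^2/\ln R}-1} .
\label{eq:floor}
\end{align}
By Eq.~\eqref{eq:localbound}, this is the best occupation that such feedback can guarantee across the band as $\Gt\to0$. It lies below one phonon exactly when
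\begin{equation}
\eta>\tfrac19\coth^2(\pi^2/\ln R),
\end{equation}
which recovers the threshold $1/9$ of Ref.~\cite{Mehdi} as $R\to1$.

For $\eta=1$, Eq.~\eqref{eq:floor} equals $1.9\times10^{-4}$ for one decade and $1.4\times10^{-2}$ for two. Approaching it requires $|k_0|$ and $k_\infty$ to grow, by Eq.~\eqref{eq:fano}, and hence progressively weaker measurement. The limit does not apply to filters that amplify in a frequency range known to contain no modes.

\section{Comparison with cold damping: steady state and speed}

A first-order filter can equal $i$ at a real frequency only if $k_0k_\infty=-1$. Cold damping has $k_0=0$, and low-pass feedback has $k_\infty=0$, so neither meets this condition at finite gain. For a decoupled mode with $k_0=0$, minimizing Eq.~\eqref{eq:exact} over $\Omega$ gives the exact cold-damping optimum
\begin{equation}
\mathcal A_j^{\rm cd}=\min_{k_\infty>0}\sqrt{(1+k_\infty^{-2})(1+k_\infty\epsilon_j/2)} .
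\label{eq:cd}
\end{equation}
The minimum lies at $k_\infty^3-k_\infty=4/\epsilon_j$. For weak measurement, the excess occupation is $3\cdot2^{-8/3}\eta^{-1/6}\Gt_j^{2/3}$. This confirms the exponent in Eq.~\eqref{eq:source}, while modifying its approximate prefactor. No retuning of the gain or bandwidth removes that exponent.

\begin{table}[b]
\caption{Steady-state occupations for $\eta=1$ and $\Gt_j=\Gt$, evaluated from the formulas indicated. The cold-damping values assume decoupled modes. The two bounds, from Eq.~\eqref{eq:main}, do not rely on that assumption.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & \multicolumn{2}{c}{Cold damping} & All-pass & Any feedback\\
$\Gt$ & Eq.~\eqref{eq:source} & Eq.~\eqref{eq:cd} & at most & at least\\
\hline
$10^{-1}$ & 0.081 & 0.101 & 0.094 & 0.048\\
$10^{-2}$ & 0.0174 & 0.0219 & 0.00536 & 0.00499\\
$10^{-3}$ & 0.00375 & 0.00472 & 0.000504 & 0.000499
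\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} compares the controls. The all-pass filter improves on the exact cold-damping optimum by a factor of at least four at $\Gt=10^{-2}$ and at least nine at $\Gt=10^{-3}$. It also sends less high-frequency noise to the actuator, since its gain there is one, whereas that of optimized cold damping grows as $\Gt_j^{-1/3}$.

The improvement costs no speed at leading order. Both controls have $k_j(i\omega_j)\to i$ under weak measurement, so Eq.~\eqref{eq:rate} gives the same cooling time $t_C=1/(2\sqrt\eta\,\Gamma_j)$ for a non-degenerate mode. The excess occupation therefore falls from order $(\omega_jt_C)^{-2/3}$ to $1/(4\sqrt\eta\,\omega_jt_C)$. Unlike Eq.~\eqref{eq:main}, this statement about rates is perturbative and is not uniform in the mode spacings.

\section{Summary and Outlook}

We have shown that independent all-pass filters cool all retained modes of a monitored BEC to the lowest occupation allowed by causal feedback, up to corrections of second order in the measurement strength. Neither the decoupled-modes approximation nor an estimate of the quantum state is needed. If the mode frequencies are known, the same linear scaling is available without mode functions. If only a band is known, Eq.~\eqref{eq:floor} gives the exact cost for passive local feedback. Apart from Eq.~\eqref{eq:gbound}, the derivations use only Eq.~\eqref{eq:model}, so they also apply to other oscillator arrays described by that model.

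Our results share the idealizations of Ref.~\cite{Mehdi}: linearized dynamics, no spontaneous emission, and negligible technical delay. Equation~\eqref{eq:main} also assumes that each filter is tuned to its mode. For a decoupled mode, Eq.~\eqref{eq:exact} shows that mistuning by a factor $\lambda$ adds $(\lambda-1)^2/(4\lambda\sqrt\eta)$ phonons under weak measurement. A corresponding bound for arbitrary couplings remains open. It would also be useful to find how Eq.~\eqref{eq:floor} changes with a finite delay, which spoils passivity at high frequency, and to test the local all-pass control in full-field simulations~\cite{Hush}. That control is defined without reference to Bogoliubov modes and can be applied unchanged outside the linear regime.

\appendix
\onecolumngrid

\section{Solution of the coupled Riccati equation}
\label{app:riccati}

Here we derive Eq.~\eqref{eq:opt}. Closed-form conditional covariances for related models of monitored bosons were obtained in Ref.~\cite{Minoguchi}.

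A matrix $\mm A$ with no eigenvalue in $(-\infty,0]$ has the principal square root $\mm A^{1/2}=\frac2\pi\int_0^\infty dt\,\mm A(t^2+\mm A)^{-1}$~\cite{Higham}. Let $\mm K=\mm W\mm E\mm W$, $\mm R_t=(t^2+\mm W^2)^{-1/2}$ and $\mm N_t=\mm R_t\mm K\mm R_t$, so that $0<\mm N_t\le\epsilon$. Since $(t^2+\mm W^2+i\mm K)^{-1}=\mm R_t(\mm 1+i\mm N_t)^{-1}\mm R_t$, subtracting the representation of $\mm W$ from that of Eq.~\eqref{eq:root} gives
\begin{equation}
\mm P+i\mm Q-\mm W=\frac2\pi\int_0^\infty dt\;t^2\,\mm R_t\,\frac{\mm N_t^2+i\mm N_t}{\mm 1+\mm N_t^2}\,\mm R_t .
\end{equation}
The real part shows that $\mm P\ge\mm W>0$. The imaginary part gives
\begin{equation}
Q_{jj}\ge\frac{1}{1+\epsilon^2}\,\frac2\pi\int_0^\infty dt\,\frac{t^2\omega_j^2\epsilon_j}{(t^2+\omega_j^2)^2}
=\frac{\omega_j\epsilon_j}{2(1+\epsilon^2)} .
\label{eq:Qbound}
\end{equation}

Let $\mm S$ be $2\sqrt\eta$ times the conditional covariance of $\mm q=\mm W^{-1/2}\mm X$ and $\mm p=\mm W^{1/2}\mm Y$. The stationary Riccati equation of Eq.~\eqref{eq:model} has the blocks
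\begin{equation}
\mm S_{qp}+\mm S_{pq}=\mm S_{qq}\mm K\mm S_{qq},\qquad
\mm S_{pp}-\mm S_{qq}\mm W^2=\mm S_{qq}\mm K\mm S_{qp},\qquad
\mm K-\mm W^2\mm S_{qp}-\mm S_{pq}\mm W^2=\mm S_{pq}\mm K\mm S_{qp}.
\end{equation}
They are solved by
\begin{equation}
\mm S_{qq}=\mm P^{-1},\qquad\mm S_{qp}=\mm S_{pq}^{\intercal}=\mm P^{-1}\mm Q,\qquad\mm S_{pp}=\mm P+\mm Q\mm P^{-1}\mm Q .
\end{equation}
To check this, substitute $\mm W^2=\mm P^2-\mm Q^2$ and $\mm K=\mm P\mm Q+\mm Q\mm P$. Both sides of the three equations reduce to $\mm P^{-1}\mm Q+\mm Q\mm P^{-1}$, $\mm Q\mm P^{-1}\mm Q+\mm P^{-1}\mm Q^2$ and $\mm Q^2\mm P^{-1}\mm Q+\mm Q\mm P^{-1}\mm Q^2$, respectively.

This solution is positive definite, since $\mm S_{qq}>0$ and its Schur complement is $\mm P$. Because $\MM>0$, the system is observable and is controllable from the backaction noise. Under these conditions the positive-definite stationary solution is unique and attracts every initial covariance~\cite{KS}. Finally, $X_j+Y_j=(\omega_jq_j+p_j)/\sqrt{\omega_j}$, so
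\begin{equation}
2\bar n_j^{\rm opt}+1=\frac{[\mm P+(\mm W+\mm Q)\mm P^{-1}(\mm W+\mm Q)]_{jj}}{2\sqrt\eta\,\omega_j}
=\frac{[2\mm W+2\mm Q+\mm F\mm P^{-1}\mm F]_{jj}}{2\sqrt\eta\,\omega_j}.
\end{equation}
This is the equality in Eq.~\eqref{eq:opt}. The inequality follows from $\mm F\mm P^{-1}\mm F\ge0$ and Eq.~\eqref{eq:Qbound}.

\section{Bounds on the spectral integrals}
\label{app:integrals}

We prove Eq.~\eqref{eq:Abounds} for the all-pass control with $\epsilon<1$. Fix $j$, write $s=\sigma\omega_j$, and let $\mm e_j$ be the $j$th unit column vector. Define the row vectors $\mm h=\mm g\mm k$ and $\mm w=\mm h\mm E$. By stability, $\mm g$, $\mm h$ and $\mm w$ are analytic in $\re\sigma\ge0$. They are $\mathcal O(\sigma^{-2})$ at infinity, and $G_{jj}=\sigma^{-2}+\mathcal O(\sigma^{-4})$. The definition of $\mm G$ gives
\begin{equation}
\mm g\mm D=\mm e_j^\intercal-\mm w,\qquad
\mm h=(\mm e_j^\intercal-\mm w)\mm L,\qquad
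w_j=1-(1+\sigma^2)G_{jj}.
\label{eq:rows}
\end{equation}
For real $\sigma=t\ge0$, Eq.~\eqref{eq:PR} implies $\mm E^{-1}+\mm L\ge(1-\epsilon)\mm E^{-1}$. Solving the second relation in Eq.~\eqref{eq:rows}, we have on this axis
\begin{equation}
\mm w=L(t)\,\mm e_j^\intercal\mm T,\qquad0<\mm T\equiv(\mm E^{-1}+\mm L)^{-1}\le\frac{\mm E}{1-\epsilon}.
\label{eq:T}
\end{equation}
We also use the following consequence of Cauchy's theorem. If $f$ is analytic in the closed first quadrant and $f=\mathcal O(\sigma^{-2})$, then
\begin{equation}
\int_0^\infty dv\,f(iv)=-i\int_0^\infty dt\,f(t).
\label{eq:rotate}
\end{equation}

\subsection{The fluctuation-dissipation term}

Apply Eq.~\eqref{eq:rotate} to $f=(1-\sigma^2)G_{jj}+1$ and take imaginary parts. Equations~\eqref{eq:rows} and \eqref{eq:T} then give
\begin{equation}
\mathcal A_j^{(0)}=\frac1\pi\int_0^\infty dt\left[\frac{2}{1+t^2}+\frac{(t-1)^2}{(1+t^2)^2}\,T_{jj}\right].
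\end{equation}
Since $T_{jj}\le\epsilon_j/(1-\epsilon)$ and $\int_0^\infty dt\,(t-1)^2/(1+t^2)^2=\pi/2-1$, this proves Eq.~\eqref{eq:A0}.

\subsection{The mismatch term}

Write $\mm k-i=\mm D\bm\varphi$, where $\bm\varphi$ is diagonal with entries $\varphi(s/\omega_l)$ and
\begin{equation}
\varphi(\sigma)=\frac{1-i}{(\sigma+1)(\sigma+i)} .
\end{equation}
This function is analytic in the closed first quadrant, where $|\varphi|\le\sqrt2$. By Eq.~\eqref{eq:rows}, $\mm g(\mm k-i)=(\mm e_j^\intercal-\mm w)\bm\varphi$, and so
\begin{equation}
\big|\mm g(\mm k-i)\mm E^{1/2}\big|^2=\epsilon_j|\varphi(iv)|^2-2\re\big[\varphi(iv)^*\,\mm w\bm\varphi\mm E\mm e_j\big]+\big|\mm w\bm\varphi\mm E^{1/2}\big|^2 .
\end{equation}
Call the three resulting contributions to $\mathcal A_j^{(1)}$ $J_1$, $J_2$ and $J_3$. The first is
\begin{equation}
J_1=\frac{\epsilon_j}{2\pi}\int_0^\infty\frac{2\,dv}{(1+v)^2}=\frac{\epsilon_j}{\pi}.
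\end{equation}

For the second, note that $(1+v^2)\varphi(iv)^*=-(1+i)(1+\sigma)/(\sigma+i)$ at $\sigma=iv$. This expression is analytic and bounded in the first quadrant, so Eq.~\eqref{eq:rotate} applies. On the real axis, Eq.~\eqref{eq:T} gives $|\mm T\mm e_j|\le\sqrt{\epsilon\epsilon_j}/(1-\epsilon)$, and also $|\mm E\mm e_j|\le\sqrt{\epsilon\epsilon_j}$. Therefore
\begin{equation}
|J_2|\le\frac1\pi\int_0^\infty dt\,\frac{\sqrt2(1+t)}{\sqrt{1+t^2}}\,|L(t)|\,\frac{\sqrt2\,\epsilon\epsilon_j}{1-\epsilon}
=\frac{2\epsilon\epsilon_j}{\pi(1-\epsilon)}\int_0^\infty\frac{|t-1|\,dt}{(1+t^2)^{3/2}}
=\frac{4(\sqrt2-1)}{\pi}\frac{\epsilon\epsilon_j}{1-\epsilon}.
\end{equation}

For the third, we use $|\mm w|^2\le\epsilon\,\mm h\mm E\mm h^\dagger$ to obtain $|\mm w\bm\varphi\mm E^{1/2}|^2\le2\epsilon^2\,\mm h\mm E\mm h^\dagger$. On the imaginary axis, away from the finitely many poles of $\mm L$, Eqs.~\eqref{eq:PR} and \eqref{eq:rows} give
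\begin{equation}
\mm h\mm E\mm h^\dagger=\re\mm h\mm w^\dagger=\re(L_j^*w_j)-\sum_l|w_l|^2\re L_l\le\re(L_j^*w_j)+\epsilon\,\mm h\mm E\mm h^\dagger .
\end{equation}
There we also have $(1+v^2)L_j^*=-(1+\sigma)^2/(1+\sigma^2)$, whose real part is $-1$. Substituting $w_j$ from Eq.~\eqref{eq:rows} yields
\begin{equation}
(1-\epsilon)(1+v^2)\,\mm h\mm E\mm h^\dagger\le\re\big[(1+\sigma)^2G_{jj}-1\big].
\end{equation}
The bracket is a real rational function, analytic in $\re\sigma\ge0$ and equal to $2/\sigma+\mathcal O(\sigma^{-2})$ at infinity. Closing the contour with a large semicircle shows that its real part integrates to $\pi$ over $0<v<\infty$. Thus $J_3\le\epsilon^2/(1-\epsilon)$. Adding the three contributions proves Eq.~\eqref{eq:A1}.

\section{The bandwidth limit and filters that approach it}
\label{app:band}

\subsection{Proof of the integral bound}

For a passive filter, the function $r$ in Eq.~\eqref{eq:r} is analytic in the closed first quadrant. There $|r|\le1$, with equality on the real axis. For each $N>0$, $\min(\ell,N)$ is thus bounded, continuous and superharmonic, and it dominates the Poisson integral of its boundary values. Letting $N\to\infty$ gives, for $x,y>0$,
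\begin{equation}
\ell(x+iy)\ge\frac1\pi\int_0^\infty d\omega\,\frac{4xy\omega\;\ell(i\omega)}{[x^2+(\omega-y)^2][x^2+(\omega+y)^2]} .
\end{equation}
Near the real axis, $r=e^{2i\psi}$ with $\psi=\arctan k$, so $\ell(x+iy)=2y\psi'(x)+o(y)$. Dividing by $y$ and applying Fatou's lemma gives
\begin{equation}
\psi'(x)\ge\frac1\pi\int_0^\infty d\omega\,\frac{2x\omega}{(x^2+\omega^2)^2}\,\ell(i\omega).
\end{equation}
The integrand is non-negative and $\int_0^\infty dx\,2x\omega/(x^2+\omega^2)^2=1/\omega$. Integrating over $x$ proves Eq.~\eqref{eq:fano}.

\subsection{Combining filters}

Let $\kappa_0,\dots,\kappa_J$ be passive filters, and suppose that $\psi=\sum_l\arctan\kappa_l$ lies in $(-\pi/2,\pi/2)$ at both $s=0$ and $s=\infty$. By the addition formula, $k=\tan\psi$ is a real rational function. Its reflection coefficient is the product of those of the $\kappa_l$.

For $\re s\ge0$ and $\im s>0$ we therefore have $|r|<1$, so $k$ is finite and $\im k>0$. On $[0,\infty]$, $\psi$ is monotone and stays inside $(-\pi/2,\pi/2)$, so $k$ is finite there too. Hence $k$ is passive, and its $\ell$ is the sum of those of the $\kappa_l$. Since each summand is positive, $k$ is admissible whenever $\kappa_0$ is.

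We take $\kappa_0$ to be of first order, which makes it admissible. The other sections are resonators,
\begin{equation}
\kappa_l(s)=-\frac{a\nu_l^2}{s^2+\zeta\nu_ls+\nu_l^2},\qquad a,\zeta,\nu_l>0 .
\end{equation}
These are passive, with $\kappa_l(0)=-a$, $\kappa_l(\infty)=0$ and $\kappa_l(i\nu_l)=ia/\zeta$.

\subsection{Known frequencies}

Let $\nu_1,\dots,\nu_J$ be the given frequencies. Choose $\kappa_0=(s-\nu_1)/(s+\nu_1)$ and $a=\zeta=1/(2J)$. Then $\psi(\infty)=\pi/4$ and $\psi(0)\ge-\pi/4-1/2>-\pi/2$, so the combined filter is admissible. The $l$th factor of $r$ vanishes at $s=i\nu_l$, which gives $k(i\nu_l)=i$ for every $l$. Moreover $|k_0|\le\tan(\pi/4+1/2)<7/2$, so Eq.~\eqref{eq:localbound} applies for $\epsilon\le1/7$.

\subsection{Known band}

Fix a small $\delta>0$. Choose $\kappa_0$ with $\arctan\kappa_0(0)=\pi/2-2\delta$ and $\arctan\kappa_0(\infty)=\pi/2-\delta$. Space the $\ln\nu_l$ evenly over $[\ln\omega_--\delta,\ln\omega_++\delta]$, and set $a=(\pi-3\delta)/J$. Then $\psi(\infty)=\pi/2-\delta$ and $\psi(0)\ge-\pi/2+\delta$, so the combined filter is admissible for all $J$ and $\zeta$.

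At fixed $\zeta$, resonator $l$ contributes $2\im\kappa_l(i\omega)+\mathcal O(J^{-3})$ to $\ell(i\omega)$. These contributions form a Riemann sum, which converges uniformly for $\omega$ in the band. For every such $\omega$, the range of $z=\omega/\nu$ contains $[e^{-\delta},e^\delta]$. Hence
\begin{equation}
\liminf_{J\to\infty}\ \min_{\omega_-\le\omega\le\omega_+}\ell(i\omega)\ge\frac{2(\pi-3\delta)}{\ln R+2\delta}\int_{e^{-\delta}}^{e^{\delta}}\frac{\zeta\,dz}{(1-z^2)^2+\zeta^2z^2}.
\end{equation}
The integral tends to $\pi/2$ as $\zeta\to0$. Taking $\delta\to0$ afterwards, the right-hand side tends to $\pi^2/\ln R$. This completes the proof of Eq.~\eqref{eq:floor}.

\end{document}
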